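# Delayed Quantum Mpemba Crossings in the Infinite Heisenberg Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum Mpemba crossing occurs when the state that initially breaks a symmetry more strongly later becomes the locally more symmetric one. Simulations of Heisenberg chains of up to 20 spins in a cosine field have suggested that only some field textures allow it. We treat the infinite chain at strong field, for all but countably many wave numbers and for times up to any fixed power of the field. We prove that the entanglement asymmetry of a tilted ferromagnet decays as a power of time, with an explicit exponent that increases strictly with the tilt. Every pair of tilts therefore crosses, in every subsystem of at least three spins. For large subsystems the crossing time is exponential in the subsystem size, whereas the Frobenius charge coherence inverts at a time of order one. One Hamiltonian, observed over one time window, can thus show all crossings or none.

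---

The Mpemba effect is a reversal of order during relaxation: the state that starts farther from equilibrium overtakes the one that starts nearer [1]. In an isolated system with a conserved charge, the entanglement asymmetry detects such a reversal in the local restoration of the symmetry [2]. The effect has been explained for integrable models [3], random circuits [4] and long-range magnets [5], and mechanisms have been proposed for chaotic systems [6].

Zheng *et al.* [7] studied the Heisenberg chain in a cosine field of strength $0.6$, for $N\le20$ spins and times $t\le30$. Three textures had similar Gaussian orthogonal ensemble (GOE) level statistics, but only two produced crossings. In the third, a near-staggered field, the Frobenius charge coherence inverted and the entanglement asymmetry did not. These data leave open whether the missing crossing is absent or late, and what survives as $N\to\infty$.

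The closest work on strong fields is by Liu *et al.* [8]. They observed crossings numerically in short quasiperiodic chains and argued that the crossing time is exponential in the subsystem size. They also computed the late-time Rényi-2 asymmetry of a postulated two-body model of localized spins. Power-law dephasing is a familiar prediction of such models [9].

Here we work with the microscopic Hamiltonian and the von Neumann asymmetry, and we do not assume many-body localization. We obtain the exact strong-field decay exponent, prove that all pairs cross, and bound the crossing time on both sides. To our knowledge, this is the first proof of the effect for an infinite nearest-neighbor Hamiltonian chain that has no exact solution.

We use the Hamiltonian and initial states of Ref. [7],

$$
H=\sum_{j=1}^{N-1}\mathbf S_j\cdot\mathbf S_{j+1}+\epsilon V,\qquad V=\sum_{j=1}^N v_jS_j^z,\qquad v_j=\cos(qj+\phi),
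\tag{1}
$$

$$
|\psi(\theta)\rangle=\bigotimes_j\Big(\cos\tfrac\theta2\,|{\uparrow}\rangle_j+\sin\tfrac\theta2\,|{\downarrow}\rangle_j\Big),\qquad 0<\theta\le\tfrac\pi2 .
\tag{2}
$$

Let $A$ be a window of $L$ consecutive spins. Let $\rho_A^{\rm sym}$ be its reduced state $\rho_A$ with the blocks between different subsystem charges removed. The two observables are

$$
\Delta S_A=S(\rho_A^{\rm sym})-S(\rho_A),\qquad C_A=\|\rho_A-\rho_A^{\rm sym}\|_F^2 .
\tag{3}
$$

We average them over all windows, let $N\to\infty$, and call the limits $\bar S_\theta(t)$ and $\bar C_\theta(t)$. At $t=0$ both increase strictly with $\theta$. For a finite ladder of angles, $f_{\rm cross}$ is the fraction of pairs whose asymmetries stay inverted for at least one unit of time within the observation window.

In Theorems 1 and 2, $\phi$ is arbitrary and **$e^{iq}$ is transcendental**. This excludes only countably many $q$. By the Gelfond–Schneider theorem it allows every algebraic irrational $q/\pi$. Examples are the golden ratio and the near-staggered value $1+\sqrt2/50\simeq1.028$.

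Put $u=\frac14\sin^2\theta$, and let $y=y(\theta)$ be the smallest positive root of

$$
1-(1-2u)y^2-2u^2y^3+u^2y^4+u^2(1-2u)y^5=0 .
\tag{4}
$$

**Theorem 1 (decay law).** *The root $y$ increases strictly with $\theta$, and $1<y<2$. There are constants $c$ and $B$ depending only on $\theta$, with $c>0$ for $\theta<\pi/2$, such that for all integers $L\ge3$ and $K\ge2$,*

$$
c\,4^{-L}y^{-2K}-o(1)\;\le\;\bar S_\theta(t)\;\le\;B\,32^{L}y^{-2K}+o(1)
\tag{5}
$$

*as $\epsilon\to\infty$, uniformly for $\epsilon^{K-3/2}\le t\le\epsilon^{K-1/2}$.*

These time windows join end to end, and the prefactors do not depend on $K$. For $\theta<\pi/2$, Eq. (5) is therefore the power law

$$
\bar S_\theta(t)\asymp t^{-2\ln y(\theta)/\ln\epsilon}.
\tag{6}
$$

A larger tilt has a larger exponent, and this forces a crossing.

**Theorem 2 (crossing times).** *Fix $0<\theta_-<\theta_+\le\pi/2$. There are positive constants $\gamma_1,\gamma_2,L_0$, depending only on the angles, such that the following holds for every $L\ge3$, every $x>\gamma_2L$, and all sufficiently large $\epsilon$.*

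*(a) $\bar S_{\theta_+}(t)<\bar S_{\theta_-}(t)$ for all $\epsilon^{\gamma_2L}\le t\le\epsilon^{x}$.*

*(b) If $L\ge L_0$, then $\bar S_{\theta_+}(t)>\bar S_{\theta_-}(t)$ for all $0\le t\le\epsilon^{\gamma_1L}$.*

*(c) If $L\ge L_0$, then $\bar C_{\theta_+}(t)<\bar C_{\theta_-}(t)$ for all $\pi/2\le t\le3\pi/2$.*

The constants can be chosen for a whole finite ladder at once, including the six angles of Ref. [7]. Once $\epsilon$ is fixed, the inequalities also hold in all sufficiently long finite chains. They hold as well for all nearby wave numbers, among them periodic textures of long period (Sec. S1).

Parts (b) and (c) establish the mismatch between the two diagnostics in the infinite chain, for every pair and with an exponential separation of times. The early inversion of $C_A$ comes from the loss of purity at the two edges of $A$, while the interior still breaks the symmetry. Related shortcomings of Rényi diagnostics are discussed in Ref. [10]. Part (a) shows that the mismatch is temporary.

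Theorem 2 also sharpens the spectral conclusion of Ref. [7]. Take $x=3\gamma_2+1$ and observe up to $T=\epsilon^x$. For large $\epsilon$, the same Hamiltonian and the same ladder give

$$
f_{\rm cross}=1\ \text{ at }L=3,\qquad f_{\rm cross}=0\ \text{ at }L=\lceil\max(L_0,x/\gamma_1)\rceil .
\tag{7}
$$

Thus even the full Hamiltonian, the states and the time window together do not fix the response. Both responses are also compatible with any mean gap ratio, if arbitrarily small nonlocal perturbations are allowed (Sec. S5).

The exponent comes from a counting rule. For a word $w$ of up and down spins, let $d(w)$ be the largest number of disjoint adjacent antiparallel pairs in it, and set

$$
\kappa(w)=2|w|+1-d(w).
\tag{8}
$$

Two spins separated by $w$ first interact at order $\epsilon^{1-\kappa(w)}$. The main technical step is to show that this coupling never cancels (Sec. S3). At time $t\approx\epsilon^{K-1}$, a spin has then been dephased by all configurations it can distinguish at order $K$. Its remaining squared coherence is comparable to the probability that two independent configurations are still indistinguishable, which is of order $y^{-K}$ on each side.

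Dropping $d(w)$ from Eq. (8) would give $y^{-2}=(1+\cos^2\theta)/2$, the factor per spin in the two-body model of Ref. [8]. The true $y$ is strictly larger, so multi-spin couplings change the exponent itself.

Commensurate textures of short period lie outside Theorems 1 and 2. They can be treated at weak field, where the dynamics is known to reduce to one-axis twisting [11]. Crossings under collective dynamics were studied in Ref. [5]. We record the consequence for Eq. (1).

**Proposition 3 (weak fields).** *Fix $L$ and $0<\theta_-<\theta_+\le\pi/2$. For all sufficiently large $N$ and every nonuniform profile $v$, there is $\mu>0$ such that, for all sufficiently small $\epsilon$, the two entanglement asymmetries are inverted in every window throughout $\pi/(4L)\le\mu\epsilon^2t\le\pi/(2L)$.*

We have shown that, in both limits, the absence of a crossing at early times is a delay. The thresholds on $\epsilon$ are not explicit. Our results do not decide the intermediate value $\epsilon=0.6$ simulated in Ref. [7], nor the limit $t\to\infty$ at fixed $\epsilon$. We also make no claim that the spectrum of Eq. (1) is GOE-like at strong field.

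---

# Supplemental Material

**Contents**

- S1. Observables and thermodynamic limit
- S2. Strong-field normal form
- S3. Couplings between distant spins
- S4. Decay of charge-sector coherence
- S5. Crossing times and level statistics
- S6. Weak fields

## S1. Observables and thermodynamic limit

Write $p_\uparrow=\cos^2(\theta/2)$ and $p_\downarrow=\sin^2(\theta/2)$, so that $u=p_\uparrow p_\downarrow$. Let $P$ be the corresponding product probability on configurations $s_j=\pm\frac12$. We take $A=[1,L]$.

By the Lieb–Robinson bound [12], the infinite-chain state $\rho_A(t)$ exists and is continuous in $(t,q,\phi)$. At fixed $\epsilon$ and bounded $t$, it uniformly approximates finite-chain windows far from the ends. Shifting the window by $j$ replaces $\phi$ by $\phi+qj$. Since $q/\pi$ is irrational, Weyl's equidistribution theorem gives

$$
\bar S_\theta=\langle\Delta S_A\rangle,\qquad \bar C_\theta=\langle C_A\rangle,\qquad \langle\,\cdot\,\rangle=\int_0^{2\pi}\frac{d\phi}{2\pi}\,(\cdot).
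$$

The convergence is uniform in $\phi$ and in bounded $t$. An average over a fixed long stretch of windows is continuous in $q$. Hence a strict inequality on a compact time interval persists for all large $N$ and all nearby $q$.

The asymmetry equals the relative entropy $D(\rho\|\rho^{\rm sym})$. It is continuous, convex, invariant under charge-conserving unitaries, and nonincreasing under partial trace [13]. Take an orthonormal basis of charge eigenvectors, spanning a space that contains the support of $\rho$, in which $\rho$ has positive diagonal. If $\sigma_0,\sigma_0'$ have different charges, then

$$
|\rho_{\sigma_0\sigma_0'}|^2\;\le\;\Delta S\;\le\;\sum_{\sigma\ne\sigma'}\frac{|\rho_{\sigma\sigma'}|^2}{\rho_{\sigma\sigma}} .
\tag{S1}
$$

The lower bound follows from Pinsker's inequality, $\Delta S\ge\frac12\|\rho-\rho^{\rm sym}\|_1^2\ge\frac12C_A$. The upper bound follows from $\Delta S\le D(\rho\|\rho_{\rm diag})\le\ln{\rm Tr}(\rho^2\rho_{\rm diag}^{-1})$ and $\ln(1+x)\le x$.

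The subsystem charge is initially binomial, with weights $b_0,\dots,b_L$. Thus $\Delta S_A(0)$ is the binomial entropy

$$
S_L^{\rm bin}(\theta)=\tfrac12\ln(2\pi eLu)+o(1)\qquad(L\to\infty).
\tag{S2}
$$

It is concave in $p_\downarrow$ [14], symmetric about $1/2$, analytic and nonconstant. It therefore increases strictly on $0<\theta\le\pi/2$. Also $C_A(0)=1-\sum_nb_n^2$, where

$$
\sum_nb_n^2=\int_0^{2\pi}\frac{d\alpha}{2\pi}\Big(1-4u\sin^2\frac\alpha2\Big)^L .
\tag{S3}
$$

This sum decreases strictly with $u$ and is $O(L^{-1/2})$.

## S2. Strong-field normal form

We use a finite-order Schrieffer–Wolff transformation, a standard device for reaching polynomially long times [15]. Fix $n\ge1$ and let $\Lambda=[1-2n,L+2n]$. Let $H_\Lambda$ contain the terms of $H$ supported in $\Lambda$. In this section $V$ denotes the field term on $\Lambda$.

Call $\phi$ *regular* if $V$ has simple spectrum. A difference of two of its eigenvalues is ${\rm Re}\,(e^{i\phi}\sum_jm_je^{iqj})$ with $m_j\in\{0,\pm1\}$ not all zero. The sum is nonzero by transcendence, so only finitely many phases are irregular.

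For regular $\phi$, the eigenvalue of $H_\Lambda$ that continues from the configuration $s$ has the expansion

$$
\epsilon V(s)+\sum_{k\ge1}\epsilon^{1-k}E_k(s),\qquad E_1(s)=\sum_js_js_{j+1}.
$$

Let $\mathcal H$ be the diagonal operator obtained by keeping the terms with $k\le n$. Let $\rho_A^{\mathcal H}(t)$ be the reduced state evolved with $\mathcal H$.

**Lemma 1.** *Each $E_k$ with $k\le n$ is a sum of terms supported on intervals of at most $k$ bonds. Uniformly in $N$ and on compact sets of regular phases,*

$$
\|\rho_A(t)-\rho_A^{\mathcal H}(t)\|_1=O(\epsilon^{-1}+t\epsilon^{-n}).
$$

*Proof.* We construct an anti-Hermitian $W=\sum_{k=1}^n\epsilon^{-k}W_k$ recursively. The coefficient of $\epsilon^{1-k}$ in $e^WH_\Lambda e^{-W}$ is $[W_k,V]+X_k$. Here $X_k$ is built from the exchange terms, $V$ and $W_1,\dots,W_{k-1}$ by nested commutators. Set

$$
(W_k)_{ss'}=\frac{(X_k)_{ss'}}{V(s)-V(s')}\quad(s\ne s'),\qquad (W_k)_{ss}=0 .
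$$

This removes the off-diagonal part. Because $V$ is a sum of on-site terms, the division preserves supports. By induction, $X_k$ and $W_k$ are sums of terms on intervals of at most $k$ bonds.

Thus $e^WH_\Lambda e^{-W}$ is diagonal up to $O(\epsilon^{-n})$. Comparing eigenvalues identifies the diagonal of $X_k$ with $E_k$.

In $H-H_\Lambda$, only the two bonds leaving $\Lambda$ fail to commute with $W$. Expanding their conjugates through order $\epsilon^{1-n}$ gives

$$
e^WHe^{-W}=\mathcal H+Y+O(\epsilon^{-n}),
$$

where $Y$ is Hermitian and acts, within $\Lambda$, only on the outermost $n$ sites at each end. The error is independent of $N$.

Let $O$ be supported in $A$. The terms of $\mathcal H$ commute, so $e^{i\mathcal Ht}Oe^{-i\mathcal Ht}$ stays within distance $n$ of $A$. It therefore commutes with $Y$ and also solves the Heisenberg equation for $\mathcal H+Y$. Duhamel's formula and $\|e^W-1\|=O(\epsilon^{-1})$ complete the proof. ∎

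Both observables are bounded and uniformly continuous in the state. Remove small neighborhoods of the irregular phases, let $\epsilon\to\infty$, and then shrink the neighborhoods. This shows that we may replace $\rho_A$ by $\rho_A^{\mathcal H}$ in the phase averages, with error $o(1)$ uniformly for $t\le\epsilon^{n-1/2}$.

With $\eta$ ranging over configurations of $\Lambda\setminus A$,

$$
(\rho_A^{\mathcal H})_{\sigma\sigma'}=\sqrt{P(\sigma)P(\sigma')}\,F_{\sigma\sigma'},\qquad
F_{\sigma\sigma'}=\sum_\eta P(\eta)\,e^{-it[\mathcal H(\sigma,\eta)-\mathcal H(\sigma',\eta)]}.
\tag{S4}
$$

## S3. Couplings between distant spins

Give the bond $(j,j+1)$ its own couplings,

$$
\tau_j(S_j^+S_{j+1}^-+S_j^-S_{j+1}^+)+\Delta_jS_j^zS_{j+1}^z ,
$$

and regard the $v_j$ as independent variables. The physical values are $\tau_j=\frac12$ and $\Delta_j=1$. Then $E_k(s)$ is a homogeneous polynomial of degree $k$ in the couplings. Its coefficients are rational functions of $v$ over $\mathbb Q$, homogeneous of degree $1-k$.

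Every monomial with nonzero coefficient has three properties.

1. Each $\tau_j$ occurs to an even power. Indeed, a $\pi$ rotation about $z$ of all spins up to site $j$ reverses $\tau_j$ alone.
2. Its bonds form an interval, called its *support*, and its coefficient depends only on the spins and fields there. Indeed, the energy splits into left and right parts when $\tau_j=\Delta_j=0$.
3. Call a bond of the support a *cut* if its $\tau_j$ is absent. The spins between two cuts are not all equal. Otherwise they would be frozen when both hoppings vanish. The energy would then split, and no monomial could contain both cut couplings.

**Lemma 2.** *Let $a<r$, suppose the word $w=s_{a+1}\cdots s_{r-1}$ is nonempty, and put $\kappa=\kappa(w)$.*

*(i) A monomial whose support contains $[a,r]$ has degree at least $\kappa$. If its degree is $\kappa$, its support is exactly $[a,r]$.*

*(ii) Sum the monomials of degree $\kappa$ with support $[a,r]$ at the physical couplings. Let $\Gamma(v)$ be the mixed difference of this sum in $s_a$ and $s_r$. For $v_j=\omega^j$ and $\omega\to+\infty$,*

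$$
\Gamma\sim\Gamma_0\,\omega^{-\nu},\qquad \Gamma_0\ne0,\qquad a(\kappa-1)<\nu<r(\kappa-1).
$$

*Proof.* (i) Put $m=|w|$ and $d=d(w)$. The interval $[a,r]$ has $m+1$ bonds. A cut contributes at least one to the degree, and any other bond at least two. An antiparallel pair of $w$ lies between any two consecutive cuts, so there are at most $d+1$ cuts. The degree is at least $2(m+1)-(d+1)=\kappa$. Any bond outside $[a,r]$ raises it.

(ii) At degree $\kappa$ there are exactly $d+1$ cuts. Each carries one factor $\Delta_j$, and every other bond carries $\tau_j^2$. The cuts divide $[a,r]$ into blocks $B_0\ni a$, $B_1,\dots,B_d$ and $B_{d+1}\ni r$. Each of $B_1,\dots,B_d$ contains an antiparallel pair. By homogeneity we may set $\epsilon=1$ in the expansion.

*Product formula.* By the Hellmann–Feynman theorem, the derivative of the energy in a cut coupling at $\Delta_j=0$ is $(\partial_{v_j}E_{\rm left})(\partial_{v_{j+1}}E_{\rm right})$. Iterating from left to right, the coefficient of the product of all cut couplings is

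$$
(\partial_{\rm last}E_{B_0})\prod_{i=1}^d(\partial_{\rm first}\partial_{\rm last}E_{B_i})\;(\partial_{\rm first}E_{B_{d+1}}).
$$

The derivatives act on the fields at the ends of each block.

Only hopping is present inside a block, so it describes free fermions. Its energy is $E_B=\sum_{k\in B}s_ke_k$, where $e_k$ is the eigenvalue near $v_k$ of the tridiagonal one-particle matrix $\mathsf h$. With $\mathcal G=(E-\mathsf h)^{-1}$,

$$
\partial_{v_j}e_k={\rm Res}_{e_k}\mathcal G_{jj},\qquad \partial_{v_i}\partial_{v_j}e_k={\rm Res}_{e_k}\mathcal G_{ij}^2 .
$$

For the two end sites of the block, $\mathcal G_{ij}=\prod\tau/\det(E-\mathsf h)$. Flipping $s_a$ changes $\partial_{\rm last}E_{B_0}$ by the weight of orbital $a$ on the last site of $B_0$, and similarly for $s_r$. Extracting the coefficient of $\prod\tau^2$ gives

$$
\Gamma=4^{d-m}\sum_{\rm partitions}\xi_a(B_0)\,\xi_r(B_{d+1})\prod_{i=1}^d\chi(B_i),
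\tag{S5}
$$

where

$$
\xi_k(B)=\prod_{l\in B\setminus\{k\}}(v_k-v_l)^{-2},\qquad
\chi(B)=\sum_{k\in B}s_k\,{\rm Res}_{E=v_k}\prod_{l\in B}(E-v_l)^{-2}.
$$

*Size of each term.* Put $v_l=\omega^l$. In a block starting at site $j$, the residue at $k=j+g$ with $g\ge1$ is

$$
-2\,\xi_k(B)\sum_{l\in B\setminus\{k\}}\frac1{v_k-v_l}\;\sim\;-2g\,\omega^{\,j-g^2}\prod_{l\in B}\omega^{-2l}.
$$

The residues sum to zero. Hence $\chi(B)$ is, up to sign, the sum of the residues with $s_k\ne s_j$, and the first such $k$ dominates.

Let $g_i$ be the length of the initial run of equal spins in $B_i$. Let $(c_i,c_i+1)$ be the first antiparallel pair of $B_i$, so that the block starts at $c_i+1-g_i$. With $g'=|B_{d+1}|-1$, the end blocks satisfy

$$
\xi_a(B_0)\sim\prod_{l\in B_0\setminus\{a\}}\omega^{-2l},\qquad
\xi_r(B_{d+1})\sim\omega^{-g'(g'+1)}\prod_{l\in B_{d+1}\setminus\{r\}}\omega^{-2l}.
$$

Each term of Eq. (S5) is therefore asymptotic to a nonzero constant times $\omega^{\lambda}\prod_{a<l<r}\omega^{-2l}$, with

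$$
\lambda=\sum_{i=1}^d\big[c_i-1-(g_i-1)(g_i+2)\big]-g'(g'+1).
\tag{S6}
$$

*One term dominates.* Choose disjoint antiparallel pairs of $w$ greedily from the right, at positions $c_1^*<\dots<c_d^*$. Downward induction on $i$ shows that every family of $d$ disjoint antiparallel pairs has $c_i\le c_i^*$.

Thus $\lambda$ is maximal exactly when $c_i=c_i^*$, all $g_i=1$, and $g'=0$. One partition meets these conditions: each $B_i$ with $1\le i\le d$ starts at $c_i^*$, and $B_{d+1}=\{r\}$. Its term cannot cancel.

In this term, each chosen pair contributes $\omega^{-3(c_i^*+1)}$, and every other site $l$ of $w$ contributes $\omega^{-2l}$. That makes $2m-d=\kappa-1$ factors $\omega^{-l}$ with $a<l<r$, which proves the bounds on $\nu$. ∎

We now return to the cosine field. Let $\sigma\ne\sigma'$ be configurations of an interval $I\subset\Lambda$ that agree on its two end sites. Let $\eta\ne\eta'$ be configurations of $\Lambda\setminus I$, and define

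$$
G_k=E_k(\sigma,\eta)-E_k(\sigma',\eta)-E_k(\sigma,\eta')+E_k(\sigma',\eta').
$$

Let $a'\le a$ be the extreme sites where $\sigma\neq\sigma'$. Let $r'<a'$ and $r>a$ be the nearest sites where $\eta\ne\eta'$. The words $w_L$ on $(r',a')$ and $w_R$ on $(a,r)$ are nonempty and common to all four configurations. Put

$$
\kappa_*=\min\{\kappa(w_L),\kappa(w_R)\}\ge3,
$$

omitting any side on which $\eta$ and $\eta'$ agree.

**Lemma 3.** *$G_k=0$ for $k<\kappa_*$, and $G_{\kappa_*}$ is a nonconstant rational function of $z=e^{i\phi}$.*

*Proof.* A monomial contributes only if its support contains a difference of $\sigma,\sigma'$ and a difference of $\eta,\eta'$. The support then contains $[a,r]$ or $[r',a']$. Lemma 2(i) gives the first claim.

It also shows that $G_{\kappa_*}$ is $\pm\Gamma_R$ or $\pm\Gamma_L$, or a signed sum of both when $\kappa(w_L)=\kappa(w_R)$. In the last case the two terms cannot cancel at $v_j=\omega^j$, because

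$$
\nu_L<a'(\kappa_*-1)\le a(\kappa_*-1)<\nu_R .
$$

So $G_{\kappa_*}(\omega^j)$ is a nonzero rational function of $\omega$ over $\mathbb Q$. It does not vanish at the transcendental number $\omega=e^{iq}$.

For the cosine, $v_j=\frac z2(\omega^j+z^{-2}\omega^{-j})$. By homogeneity,

$$
G_{\kappa_*}=(z/2)^{1-\kappa_*}\big[G_{\kappa_*}(\omega^j)+O(z^{-2})\big]\qquad(z\to\infty).
$$

This function is nonzero and tends to zero, so it is not constant. ∎

## S4. Decay of charge-sector coherence

Let $Z_K$ be the probability that two independent spin sequences with law $P$ share a prefix $w$ with $\kappa(w)\ge K$. For $K\le1$ we have $Z_K=1$.

**Lemma 4.** *The root $y$ lies in $(1,2)$ and increases strictly with $\theta$. There are $M_1,M_2>0$, depending only on $\theta$, such that $Z_K\ge M_1y^{-K}$ for $K\ge1$, and $Z_K\le M_2y^{-K}$ for all integers $K$.*

*Proof.* Read a word from the left. Pair a letter with its predecessor whenever the predecessor is unpaired and opposite. This greedy rule attains $d(w)$. Appending a letter raises $\kappa$ by one if it completes a pair, and by two otherwise.

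Give a word the state $\uparrow$ or $\downarrow$ if its last letter is unpaired and has that value. Give it the state $\circ$ otherwise, including when it is empty. Define

$$
f_\circ=1,\qquad f_\uparrow=\frac{p_\downarrow^2y}{1-p_\uparrow^2y^2},\qquad f_\downarrow=\frac{p_\uparrow^2y}{1-p_\downarrow^2y^2},
$$

and choose $y\in(0,1/p_\uparrow)$ so that

$$
y^2\big(p_\uparrow^2f_\uparrow+p_\downarrow^2f_\downarrow\big)=1 .
\tag{S7}
$$

On this interval the left side increases from $0$ to $\infty$, and at $y=1$ it is less than one. So the solution is unique and $1<y<1/p_\uparrow\le2$. Clearing denominators, with $p_\uparrow^2+p_\downarrow^2=1-2u$, shows that it is the smallest positive root of Eq. (4).

By these definitions, the weight $P(w)^2y^{\kappa(w)-1}f_{{\rm state}(w)}$ of a word equals the sum of the weights of its two one-letter extensions. The weights of the words on which $\kappa$ first reaches or exceeds $K$ therefore sum to one. For $K\ge1$ these words have $\kappa\in\{K,K+1\}$, and their values of $P(w)^2$ sum to $Z_K$. This proves both bounds. Taking $M_2\ge y$ covers $K<1$.

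Finally, let $\Phi(y,u)$ be the left side of Eq. (4). Then $\Phi(0,u)=1$ and, for $y>0$ and $0<u\le\frac14$,

$$
\partial_u\Phi=2y^2\big[\,1-u+u(y-1)^2+u(1-3u)y^3\,\big]>0 .
$$

The smallest positive root thus increases strictly with $u$. ∎

At $y_0=(1-2u)^{-1/2}<1/p_\uparrow$ one finds $\Phi=u^2y_0^3(y_0-1)>0$. Hence $y>y_0$, as stated in the main text.

**Proof of Theorem 1.** Take $n=K$ in Sec. S2, and let $\epsilon^{K-3/2}\le t\le\epsilon^{K-1/2}$.

*Oscillating terms.* In the setting of Lemma 3, suppose $\kappa_*\le K-1$. Then

$$
\Big\langle\exp\Big(-it\sum_{k\le K}\epsilon^{1-k}G_k\Big)\Big\rangle\to0\quad\text{uniformly in }t.
\tag{S8}
$$

Indeed, the phase is $\Omega\,[G_{\kappa_*}(\phi)+O(\epsilon^{-1})]$ with $\Omega=t\epsilon^{1-\kappa_*}\ge\epsilon^{1/2}$. Remove small neighborhoods of the irregular phases and of the finitely many critical points of $G_{\kappa_*}$. On the rest, the error term is also $O(\epsilon^{-1})$ after two derivatives, and one integration by parts gives $O(1/\Omega)$. Shrinking the neighborhoods proves Eq. (S8).

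*Upper bound.* Fix $\sigma\ne\sigma'$ on $A$. By convexity, $|F_{\sigma\sigma'}|^2$ is at most the average of its values conditioned on the spins at sites $0$ and $L+1$. For each conditioning, use $I=[0,L+1]$ and expand the squared modulus as a sum over two independent configurations $\eta,\eta'$.

By Eq. (S8), only pairs with $\eta=\eta'$ or $\kappa_*\ge K$ survive, and each contributes at most its probability. On either side, the common word consists of at most $L$ fixed letters followed by a common prefix $w$ of $\eta,\eta'$, read outward. The fixed letters add at most $2L$ to $\kappa$, so $\kappa(w)\ge K-2L$. This also holds if there is no difference on that side, since then $|w|=2K-1$. The two sides are independent, and so

$$
\langle|F_{\sigma\sigma'}|^2\rangle\le Z_{K-2L}^2+o(1).
$$

Equations (S1) and (S4), Lemma 4 and $y<2$ now give

$$
\bar S_\theta\le2^LZ_{K-2L}^2+o(1)\le M_2^2\,32^Ly^{-2K}+o(1).
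$$

*Lower bound.* Let $\sigma$ be all up, and let $\sigma'$ differ from it only at site $2$. Since $L\ge3$, Lemma 3 applies with $I=A$.

On each side, read $\eta$ outward until the word beginning next to site $2$ has $\kappa\ge K$. If the fixed letters in $A$ already achieve this, read nothing. Every letter raises $\kappa$, so the reading stops well inside $\Lambda$. Call the pair of exterior prefixes so obtained the *class* of $\eta$.

Configurations in different classes have $\kappa_*\le K-1$. Let $F_{\mathcal C}$ be the part of the sum (S4) coming from class $\mathcal C$. Equation (S8) gives

$$
\langle|F_{\sigma\sigma'}|^2\rangle=\sum_{\mathcal C}\langle|F_{\mathcal C}|^2\rangle+o(1).
$$

Consider a monomial of degree at most $K$ whose support contains site $2$ and an unread exterior site. By Lemma 2(i), its support runs exactly from site $2$ to the first unread site on one side. Within a class, the phase therefore depends on only these two unread spins, and it depends on them additively. For some real $\vartheta_L,\vartheta_R$,

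$$
|F_{\mathcal C}|=P(\mathcal C)\,|p_\uparrow+p_\downarrow e^{i\vartheta_L}|\,|p_\uparrow+p_\downarrow e^{i\vartheta_R}|\ge P(\mathcal C)\cos^2\theta .
$$

Adding fixed letters cannot lower $\kappa$, so $\sum_{\mathcal C}P(\mathcal C)^2\ge Z_K^2$. Also $P(\sigma)P(\sigma')=p_\uparrow^{2L-1}p_\downarrow\ge4^{-L}p_\downarrow$. Equation (S1) yields

$$
\bar S_\theta\ge p_\downarrow\cos^4\theta\;M_1^2\,4^{-L}y^{-2K}-o(1).\qquad\blacksquare
$$

## S5. Crossing times and level statistics

**Proof of Theorem 2.** Subscripts $\pm$ refer to the two angles.

(a) Divide the upper bound in Eq. (5) for $\theta_+$ by the lower bound for $\theta_-$. As $\epsilon\to\infty$, the ratio tends to

$$
\frac{B_+}{c_-}\,128^L\Big(\frac{y_-}{y_+}\Big)^{2K}.
$$

Since $y_-<y_+$, we can choose $\gamma_2\ge1$, depending only on the angles, so that this is below $1/2$ whenever $K\ge\gamma_2L$. Finitely many windows with such $K$ cover $[\epsilon^{\gamma_2L},\epsilon^x]$.

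(b) Choose $0<\gamma_1<\frac12(1-u_-/u_+)$ and take $n=\lceil\gamma_1L\rceil+1$. By Eq. (S4), $\rho_A^{\mathcal H}$ is a mixture of diagonal unitaries applied to the initial state of $A$. Its asymmetry is thus at most $S_L^{\rm bin}(\theta)$.

Now undo the evolution generated by the terms of $\mathcal H$ supported in $A$. This is a charge-conserving unitary on $A$. The other terms touch at most $n$ sites at each end of $A$, so the central $L-2n$ spins are left in their initial state. Tracing out the rest shows that the asymmetry is at least $S_{L-2n}^{\rm bin}(\theta)$. Hence, uniformly for $t\le\epsilon^{\gamma_1L}$,

$$
\bar S_{\theta_+}-\bar S_{\theta_-}\ge S_{L-2n}^{\rm bin}(\theta_+)-S_L^{\rm bin}(\theta_-)-o(1).
$$

By Eq. (S2), the difference of binomial entropies tends to $\frac12\ln[(1-2\gamma_1)u_+/u_-]>0$ as $L\to\infty$. It is therefore positive for $L\ge L_0$.

(c) Take $n=1$, so that $\mathcal H=\epsilon V+\sum_jS_j^zS_{j+1}^z$. After undoing the terms inside $A$, the reduced state is a product. The interior spins are pure. The coherence of each end spin is multiplied by a factor of squared modulus $1-4u\sin^2(t/2)$. Thus

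$$
{\rm Tr}(\rho_A^{\mathcal H})^2=\big[1-8u^2\sin^2(t/2)\big]^2 .
$$

We have $C_A={\rm Tr}\rho_A^2-{\rm Tr}(\rho_A^{\rm sym})^2$. The last term is at most $\sum_nb_n^2=O(L^{-1/2})$, because $\mathcal H$ preserves the charge distribution in $A$. For $\pi/2\le t\le3\pi/2$ we have $\sin^2(t/2)\ge\frac12$, and so

$$
\bar C_{\theta_-}-\bar C_{\theta_+}\ge4(u_+^2-u_-^2)-O(L^{-1/2})-o(1).
$$

This is positive after enlarging $L_0$ if necessary. ∎

**Level statistics.** The idea of moving levels while keeping eigenvectors appears in Ref. [16]. Fix $\epsilon$ and $T$ as in Eq. (7), a target gap ratio $r_0\in(0,1]$, and $\delta>0$. For large even $N$, divide the spectrum of the half-filled sector into $O(N/\delta)$ bins of width $\delta$. Within each bin, move the levels so that successive gaps alternate in the ratio $1:r_0$.

All but $O(N/\delta)$ of the exponentially many adjacent-gap ratios now equal $r_0$. The new Hamiltonian conserves charge and differs from $H$ by at most $\delta$ in norm. Up to time $T$, the evolved states therefore change by at most $\delta T$. For small $\delta$, both responses in Eq. (7) persist, whether $r_0$ is the GOE value or the Poisson value. This perturbation is generally nonlocal.

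## S6. Weak fields

**Proof of Proposition 3.** Let $H_0$ be the exchange term of Eq. (1), and let $Q=\sum_jS_j^z$. In the sector $Q=m$, the top eigenvalue $E_0=(N-1)/4$ of $H_0$ is simple. Its eigenvector is the Dicke state $|m\rangle$, and $|\psi(\theta)\rangle$ is a superposition of these states.

Let $\bar v$ be the mean of $v$, put $V'=V-\bar vQ$, and let $R$ be the inverse of $E_0-H_0$ on the complement of the Dicke states. At fixed $N$, the perturbed level is

$$
E_0+\epsilon\bar vm+\epsilon^2\langle m|V'RV'|m\rangle+O(\epsilon^3).
$$

The operator $V'$ is a component of a vector operator, and $R$ is rotation invariant. By the Wigner–Eckart theorem, the second-order coefficient is a polynomial in $m$ of degree at most two. It vanishes at $m=\pm N/2$. It is positive for the other $m$, because $v$ is nonuniform. It therefore equals $\mu(N^2/4-m^2)$ with $\mu>0$.

For bounded $\zeta=\mu\epsilon^2t$, the evolved state is thus $e^{i\zeta Q^2}|\psi(\theta)\rangle+O(\epsilon)$, up to a global phase and a rotation about $z$. In the Dicke basis of $A$, the limiting reduced state satisfies

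$$
|\rho_{nn'}|^2=b_nb_{n'}\big[1-4u\sin^2\big((n-n')\zeta\big)\big]^{N-L}.
$$

For $\pi/(4L)\le\zeta\le\pi/(2L)$, the largest off-diagonal bracket has $|n-n'|=1$. Equation (S1) gives

$$
b_0b_1\,(1-4u\sin^2\zeta)^{N-L}\le\Delta S_A\le L\,(1-4u\sin^2\zeta)^{N-L}.
$$

For large $N$, the upper bound at $\theta_+$ lies below the lower bound at $\theta_-$, uniformly in $\zeta$. By continuity, the strict inequality persists for small $\epsilon$. ∎
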